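\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{corollary}{Corollary}
\newtheorem*{Hyp}{H}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The sharp threshold for Legendre duality]{The Sharp Threshold for Legendre Duality of Spin Glasses with Many Spherical Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mixed $p$-spin glasses whose $N$ spins are divided into blocks of size about $N^a$. The blocks are either confined to spheres or given a regularised Gaussian weight. The two pressures converge to the Crisanti--Sommers value and to its Legendre transform when the couplings of order $p$ have tails $o(t^{-\alpha_p})$, where
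$$\alpha_p=\frac{2(p-1+a)}{p-1-a(p-2)}.$$
This exponent interpolates between the known values $2$ for Ising spins and $2p$ for one sphere. For $a<1$ the condition is also necessary. At the threshold both pressures remain bounded, but the duality between them breaks down.

\medskip\noindent\textbf{MSC:} 82B44.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

A Gaussian vector of large dimension lies close to a sphere. For this reason a spherical constraint can often be traded for a Lagrange multiplier, an idea that goes back to Berlin and Kac \cite{BK}. Genovese and Tantari \cite{GT} made it precise for spin glasses. For a quadratic Hamiltonian with sub-Gaussian Wigner disorder, they computed the spherical pressure and showed that the pressure of a regularised Gaussian model is its Legendre transform. We determine exactly which disorder allows this duality when there are many constraints, for interactions of any order.

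Fix $P\ge2$, a set $\mathcal P\subset\{2,\dots,P\}$ containing $P$, and numbers $\beta_p>0$ for $p\in\mathcal P$. Let $E_p$ be the set of tuples $e=(i_1\le\dots\le i_p)$ in $\{1,\dots,N\}$. Let $c_e$ be the number of distinct rearrangements of $e$, and $z^e=z_{i_1}\cdots z_{i_p}$. With sign and temperature absorbed, the Hamiltonian is
\begin{equation}\label{H}
H_J(z)=\sum_{p\in\mathcal P}\frac{\beta_p}{N^{(p-1)/2}}\sum_{e\in E_p}\sqrt{c_e}\,J_e\,z^e,\qquad z\in\R^N .
\end{equation}

\begin{Hyp}
The couplings $J_e$ are independent and come from one infinite array. Those of order $p$ have a common law $\mu_p$ with mean zero and variance one.
\end{Hyp}

The covariance of $H_J$ is $N\xi(z\cdot z'/N)$, where $\xi(t)=\sum_p\beta_p^2t^p$. We write $G$ for standard Gaussian couplings.

Fix $a\in(0,1]$ and $\kappa\ge1$, and put $n=N^a$ and $K=N/n$. For each $N$ divide the indices into blocks $b$ of sizes $n_b\in[n/\kappa,\kappa n]$, and let $z_b$ be the part of $z$ in block $b$. For $\rr=(r_b)$, let $\sigma_\rr$ be the product of the uniform probability measures on the spheres $\|z_b\|^2=r_bn_b$. The pressure of the \emph{spherical model} is
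$$A_N^{sf}(\rr)=\frac1N\log\int e^{H_J}\,d\sigma_\rr .$$
We write $\sigma_\rho$ and $A_N^{sf}(\rho)$ when all $r_b$ equal $\rho>0$. For $\lambda\in\R$, the pressure of the \emph{Gaussian model} is
$$A_N^g(\lambda)=\frac1N\log\int\frac{dz}{(2\pi)^{N/2}}\exp\Big(H_J(z)+\frac{\lambda-1}2\|z\|^2-\frac N2\Xi(z)\Big),$$
where
$$\Xi(z)=\sum_b\frac{n_b}N\,\xi\Big(\frac{\|z_b\|^2}{n_b}\Big).$$
Both pressures are random. We measure the failure of duality by the gap
$$\Delta_N(\lambda)=A_N^g(\lambda)-\sup_{\rho>0}\big(A_N^{sf}(\rho)-I_\lambda(\rho)\big),\qquad
I_\lambda(\rho)=\frac{\xi(\rho)+(1-\lambda)\rho-\log\rho-1}2 .$$

For one block and Gaussian couplings, the spherical pressure converges to the Crisanti--Sommers value \cite{CS,Tal,WKC}
\begin{equation}\label{CS}
A^{sf}(\rho)=\frac12\inf_{\hat q,\zeta}\Big\{\xi(\rho)-\int\xi(\rho q)\,\zeta(dq)+\int_0^{\hat q}\frac{dq}{\int_q^1\zeta([0,x])\,dx}+\log(1-\hat q)\Big\}.
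\end{equation}
Here $\hat q\in[0,1)$ and $\zeta$ is a probability measure on $[0,\hat q]$. A fixed number of spheres, again with Gaussian couplings, is treated by Bates and Sohn \cite{BS} and, without convexity, by Chen and Mourrat \cite{CM}. The quadratic Gaussian model was studied in \cite{BDG,BGGT}, and the duality of \cite{GT} was extended to Boltzmann machines in \cite{GT2}. The term $\Xi$ is a blockwise form of the self-overlap correction; see \cite{HBC}.

The dependence on the disorder is understood at two extremes. For Ising spins, two moments suffice for universality \cite{CH,Cha}. For one sphere, Sawhney and Sellke \cite{SS} proved convergence to \eqref{CS} almost surely under $2p$ moments, and in probability under tails $o(t^{-2p})$. They showed that these conditions are sharp for the ground state, extending the matrix results \cite{BY,LY}, and they gave extensions to multi-species models. Kim \cite{Kim} described the one-sphere pressure for regularly varying tails at and beyond that threshold. To our knowledge, no threshold was known for a diverging number of constraints.

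Define
$$\alpha_p=\frac{2(p-1+a)}{p-1-a(p-2)},\qquad \ell_p=\limsup_{t\to\infty}t^{\alpha_p}\mu_p(|x|>t),\qquad \ell=\max_{p\in\mathcal P}\ell_p .$$
Our main result is the following.

\begin{theorem}
Assume {\bf H}, and let $\rho>0$ and $\lambda\in\R$.
\begin{enumerate}
\item[(i)] If $\ell=0$, then in probability $A_N^{sf}(\rho)\to A^{sf}(\rho)$, $\Delta_N(\lambda)\to0$, and
\begin{equation}\label{dual}
A_N^g(\lambda)\to A^g(\lambda):=\max_{\rho'>0}\big(A^{sf}(\rho')-I_\lambda(\rho')\big).
\end{equation}
The convergence is almost sure if $a<1$, or if each $\mu_p$ has a finite moment of order $2p$. The maximiser is unique, and
\begin{equation}\label{inv}
A^{sf}(\rho)=\min_{\lambda'\in\R}\big(A^g(\lambda')+I_{\lambda'}(\rho)\big).
\end{equation}
\item[(ii)] If $a<1$ and $\ell>0$, both limits fail. There is $d>0$ such that, along a subsequence and with probability tending to one,
$$A_N^{sf}(\rho)\ge A^{sf}(\rho)+d,\qquad A_N^g(\lambda)\ge A^g(\lambda)+d .$$
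If $\ell=\infty$, this holds for every $d$.
\item[(iii)] If $a<1$ and $0<\ell<\infty$, both pressures are almost surely bounded, but they are not dual. There is $d>0$ such that $\Prob(\Delta_N(\lambda)\ge d)\to1$ along a subsequence.
\end{enumerate}
\end{theorem}

\begin{remark}
The models of \cite{GT} correspond to one block and $\xi(t)=\beta^2t^2/2$. (The weight given to the diagonal is immaterial, since $\max_i|J_{ii}|=o(\sqrt N)$ almost surely.) For this $\xi$, formula \eqref{CS} equals $(\beta\rho)^2/4$ if $\beta\rho\le1$, and $\beta\rho-\frac12\log(\beta\rho)-\frac34$ otherwise. With $N^{1-a}$ constraints and $a<1$, these replica symmetric formulas hold if and only if $t^{2+2a}\mu_2(|x|>t)\to0$.
\end{remark}

\begin{remark}
For one block, the spherical limit in {\rm(i)} is the result of \cite{SS}. The main new content is the range $a<1$, where $2<\alpha_p<2p$. Part {\rm(iii)} has no counterpart for one block: there $\Delta_N\to0$ in probability whenever $\ell<\infty$, by Proposition \ref{tail} and Lemma \ref{shell} below.
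\end{remark}

The exponent comes from the scale $t_N=\sqrt N\,K^{(p-2)/2}$, whose dependence on $p$ we suppress. It satisfies
\begin{equation}\label{scale}
t_N\,n^{p/2}N^{-(p-1)/2}=n,\qquad N^p\,t_N^{-\alpha_p}=K .
\end{equation}
A coupling of size $t_N$ can thus produce an energy comparable to the entropy of a block. At the threshold there are about as many such couplings as blocks.

The proof, in Section \ref{proof}, has four steps:
\begin{enumerate}
\item we bound the heavy part of the disorder uniformly over configurations;
\item we compute the spherical pressure for bounded couplings;
\item we slice the Gaussian model into shells and obtain (i);
\item we select couplings larger than $t_N$ in distinct blocks and obtain (ii) and (iii).
\end{enumerate}
The multiscale truncation in step 1, and the separation of large and small coordinates in step 2, follow the scheme of \cite{SS}. Their estimates are taken over the whole sphere and need the exponent $2p$; reaching $\alpha_p$ requires the norm and the counting argument of Section \ref{sec:tail}. A splitting into large couplings and a Gaussian bulk, as in step 4, is used for one sphere in \cite{Kim}. Section \ref{concl} contains a corollary for general spin distributions.

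Throughout, $c$ and $C$ are positive constants independent of $N$, and $\|\cdot\|$ is the Euclidean norm.

\section{Proof of the Theorem}\label{proof}

We use three known results.

\smallskip\noindent(A) For one block, and for Gaussian or bounded couplings satisfying {\bf H}, we have $\E A_N^{sf}(\rho)\to A^{sf}(\rho)$ \cite[Theorems 1.3 and 1.4]{SS}.

\smallskip\noindent(B) Let $T\in(\R^N)^{\otimes p}$ have independent centred entries, bounded by $L$ and with variances at most $v^2$. Let $\|T\|_{\rm inj}$ be its supremum as a multilinear form on unit vectors. Then \cite[Corollary 1.4]{Bo}
$$\E\|T\|_{\rm inj}\le C_p(v\sqrt N+L\log^2N),\qquad \Prob\big(\|T\|_{\rm inj}\ge\E\|T\|_{\rm inj}+x\big)\le Ce^{-cx^2/L^2}.$$
For centred Gaussian entries of bounded variance, $\E\|T\|_{\rm inj}\le C\sqrt N$ \cite[Theorem 1.1]{Bo}.

\smallskip\noindent(C) A convex $1$-Lipschitz function of independent variables, uniformly bounded or standard Gaussian, has sub-Gaussian tails around its mean, uniformly in the dimension \cite{Led}. Since $\sum_ec_e(z^e)^2=\|z\|^{2p}$, it follows that $\log\int e^Hd\nu$ is sub-Gaussian on the scale $\sqrt N$ for such couplings, whenever $\nu$ is supported in a ball of radius $O(\sqrt N)$.

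\subsection{The Heavy Part of the Disorder}\label{sec:tail}

Introduce the norm
$$|z|_*=\max\Big\{\Big(\frac1N\sum_iz_i^2\Big)^{1/2},\ \Big(\frac1{Kn^P}\sum_iz_i^{2P}\Big)^{1/(2P)}\Big\}.$$
H\"older's inequality gives
\begin{equation}\label{holder}
\sum_i|z_i|^k\le Kn^{k/2}\qquad\text{if }|z|_*\le1\text{ and }2\le k\le2P .
\end{equation}
Since $\sum_iz_i^{2P}\le\sum_b\|z_b\|^{2P}$, we also have $|z|_*^{2P}\le C\,\Xi(z)$. For an array $Y$ on $E_p$ set
$$\tn Y=N^{-(p+1)/2}\sup_{|z^1|_*,\dots,|z^p|_*\le1}\Big|\sum_{e\in E_p}\sqrt{c_e}\,Y_e\,z^1_{i_1}\cdots z^p_{i_p}\Big| .$$
For arrays with several orders, take the maximum over $p$. Then
\begin{equation}\label{Hbound}
|H_Y(z)|\le CN\tn Y\,(|z|_*^2+|z|_*^P)\le CN\tn Y\,(1+\Xi(z)).
\end{equation}
By multilinearity, $H_Y/N$ is $C\tn Y$-Lipschitz for $|\cdot|_*$ on bounded sets.

\begin{proposition}\label{tail}
Fix $p\in\mathcal P$ and write $\alpha=\alpha_p$. Let $(Y_e)$ be an infinite i.i.d.\ array of order $p$, centred and of variance $v^2$, with $l=\limsup_tt^\alpha\Prob(|Y_e|>t)<\infty$. For $\e>0$ put $Y^\e_e=Y_e\one\{|Y_e|>\e t_N\}$. There is $C=C(a,P)$ such that almost surely
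$$\limsup_N\tn{Y-Y^\e}\le C(v+\e).$$
If $a<1$, then $\limsup_N\tn{Y^\e}^2\le Cl\e^{2-\alpha}$ almost surely. If $a=1$, then $\tn{Y^\e}$ is tight; it tends to zero in probability if $l=0$, and almost surely if $\E|Y_e|^{2p}<\infty$.
\end{proposition}

\begin{proof}
We have $\Prob(|Y_e|>t)=O(t^{-\alpha})$. The implied constant will only multiply terms that vanish in the limit. Put $\tau=t_NN^{-a/(2\alpha)}\ge N^{1/4}$, and split the entries at $N^{1/4}$ and at $\tau$.

\emph{Small entries.} By (B) and Borel--Cantelli, the centred version of $Y_e\one\{|Y_e|\le N^{1/4}\}$ has norm at most $Cv+o(1)$ almost surely.

\emph{Large entries.} By \eqref{scale}, the expected number of tuples with $|Y_e|>\tau$ that contain a given index is $O(N^{p-1}\tau^{-\alpha})=O(N^{-a/2})$. Let $D=\lceil6/a\rceil$. The probability that some index lies in $D$ such tuples is $O(N^{-2})$, so almost surely this does not happen for large $N$. The arithmetic--geometric mean inequality and \eqref{holder} then give
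$$\sum_{e:\,|Y_e|>\tau}|z^1_{i_1}\cdots z^p_{i_p}|^k\le DKn^{kp/2},\qquad k=1,2,\quad |z^j|_*\le1 .$$
Taking $k=1$ and using \eqref{scale}, the entries with $\tau<|Y_e|\le\e t_N$ have norm at most $C\e$. Taking $k=2$ and using Cauchy--Schwarz,
$$\tn{Y^\e}^2\le CS_N(\e),\qquad S_N(\e)=\frac1{Kt_N^2}\sum_{e\in E_p}(Y_e^\e)^2 .$$
The constant array $\E[Y_e;|Y_e|>\tau]$, which compensates the centring of the other two ranges, has norm $O(\tau^{1-\alpha}N^{(p-1)/2})=O(n^{-1/2})$.

Since $\alpha>2$, we have $\limsup_N\E S_N(\e)\le Cl\e^{2-\alpha}$. This proves the claims in probability. For the almost sure claims it is enough to consider $N=2^j$, because $S_N(\e)\le CS_{2^j}(\e/C)$ when $2^{j-1}<N\le2^j$. If $a<1$, the terms of $S_N$ with $|Y_e|>K^{1/4}t_N$ have total mean $O(K^{(2-\alpha)/4})$, and the others have total variance $O(K^{-1/2})$. Both bounds are summable along $N=2^j$, so $S_N-\E S_N\to0$ almost surely along this sequence. If $a=1$ and $\E|Y_e|^{2p}<\infty$, then $\sum_j2^{jp}\,\Prob(|Y_e|>\e2^{j/2})<\infty$, so eventually $S_N=0$.

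\emph{Intermediate entries.} Cover $(N^{1/4},\tau]$ by $O(\log N)$ intervals $(t,t']$ with $t'\le2t$. Fix one of them and let $W_e=\varsigma_eY_e\one\{t<|Y_e|\le t'\}$, with independent uniform signs $\varsigma_e$. Put $\Lambda=\log^2N$. We claim that
\begin{equation}\label{claim}
\Prob(\tn W>N^{-c})\le Ce^{-\Lambda/4},
\end{equation}
uniformly in $t$. This will finish the proof. Indeed $\tn W\le N^C$ always, so $\E\tn W^k\le2N^{-ck}$ for each fixed $k$ and large $N$. By symmetrisation, the centred array $Y_e\one\{t<|Y_e|\le t'\}-\E[Y_e;t<|Y_e|\le t']$ obeys the same bound up to a factor $2^k$. Markov's inequality with large $k$ shows that the sum over all intervals has norm $o(1)$ almost surely.

To prove \eqref{claim}, view $W$ as a tensor with independent entries, each nonzero with probability at most $\pi=O(t^{-\alpha})$. Let $|z|_*\le1$. Order its coordinates by decreasing modulus, and group those with rank in $[s,2s)$ for $s=1,2,4,\dots$. By \eqref{holder}, the coordinates in such a group are bounded by $h(s)$, where
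$$h(s)^2=n\min\{K/s,\ (K/s)^{1/p}\}.$$
So each group is $h(s)$ times a convex combination of vectors in $\{0,\pm1\}^N$ with at most $s$ nonzero coordinates. At the cost of a factor $O(\log^pN)$, it suffices to bound
$$T=N^{-(p+1)/2}\prod_{j=1}^ph(s_j)\cdot\Big|\sum_e\sqrt{c_e}\,W_e\,u^1_{i_1}\cdots u^p_{i_p}\Big|$$
for $u^j\in\{0,\pm1\}^N$ with supports $S_j$ of size at most $s_j$. The argument is symmetric in the $p$ slots, so assume $s_1\le\dots\le s_p$.

Let $Q$ be the number of nonzero entries with $i_j\in S_j$ for all $j<p$. There are at most $(3N)^{ps_p}$ choices of the vectors $u^j$. Hoeffding's inequality for the signs and a union bound show that, outside an event of probability $e^{-\Lambda/2}$, the sum in $T$ is always at most $Ct\sqrt{Qs_p\Lambda}$. Since $s_ph(s_p)^2\le N$,
\begin{equation}\label{T}
T^2\le C\Lambda\,t^2N^{-p}\,Q\prod_{j<p}h(s_j)^2 .
\end{equation}

We count $Q$ in two ways. A sum of independent Bernoulli variables with mean at most $y$ exceeds $2y+x$ with probability at most $e^{-x}$. A union bound over $S_1,\dots,S_{p-1}$ gives $Q\le2\pi Ns_1\cdots s_{p-1}+\Lambda s_{p-1}$. A union bound over the single index $i_1$ gives $Q\le s_1(2\pi N^{p-1}+\Lambda)$. Both hold outside an event of probability $2e^{-\Lambda/2}$, and then
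$$Q\le2\pi Ns_1\cdots s_{p-1}+2\Lambda\min\{s_{p-1},\,s_1\Theta\},\qquad\Theta=1+\pi N^{p-1}.$$
The first term contributes $O(\Lambda t^2\pi)=O(\Lambda N^{-(\alpha-2)/4})$ to \eqref{T}.

For the second term put $\gamma=(p-2)/p$ and $\theta=t/t_N\le N^{-a/(2\alpha)}$. We have
$$\prod_{j\le p-2}h(s_j)^2\le n^{p-2}(K/s_1)^\gamma .$$
The remaining factor $h(s_{p-1})^2\min\{s_{p-1},s_1\Theta\}$ is at most $N$. Since $1-\gamma\in[1/p,1]$, it is also at most
$$n(K/s_{p-1})^{1-\gamma}\,s_{p-1}^{1-\gamma}(s_1\Theta)^\gamma=N(s_1\Theta/K)^\gamma .$$
As $t_N^2=N^{p-1}n^{2-p}$, the second term contributes at most $C\Lambda^2\theta^2\min\{K,\Theta\}^\gamma$. By \eqref{scale}, $\Theta=1+O(\theta^{-\alpha}/n)$. Because $K^a=n^{1-a}$,
$$\min\{K,\theta^{-\alpha}/n\}\le K^a(\theta^{-\alpha}/n)^{1-a}=\theta^{-\alpha(1-a)} .$$
The contribution is therefore $O(\Lambda^2\theta^{2-\alpha(1-a)\gamma})$. Finally,
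$$\alpha(1-a)\gamma=2\cdot\frac{p-1+a}p\cdot\frac{(p-2)(1-a)}{1+(p-2)(1-a)}<2 .$$
Both contributions are thus bounded by a negative power of $N$. A union bound over the $O(\log^pN)$ choices of sizes and their orderings gives \eqref{claim}.
\end{proof}

\subsection{Pressure of the Spherical Model}

In this subsection $X$ is a bounded array satisfying {\bf H}. The first lemma compares it with Gaussian couplings, using Lindeberg's method as in \cite{CH,Cha}.

\begin{lemma}\label{lind}
Let $a<1$ and $B=\{z:\|z\|^2\le C_1N,\ \|z\|_\infty^2\le C_1N^a\}$. Uniformly over finite nonzero measures $\nu$ on $B$,
$$\E\log\int e^{H_X}d\nu-\E\log\int e^{H_G}d\nu=o(N).$$
\end{lemma}

\begin{proof}
Let $\gamma=(1-a)/18$ and $h=N^\gamma$. For $z\in B$, let $y$ keep the coordinates of modulus larger than $h$, rounded towards zero to integers. Let $u$ keep the other coordinates. The vector $y$ has $O(N/h^2)$ nonzero entries. Hence $\|z-y-u\|=o(\sqrt N)$, and $y$ takes $e^{o(N)}$ values.

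Restrict $\nu$ to the configurations with a given $y$, and let $\nu_y$ be the image of this restriction under $z\mapsto u$. For $H=H_X$ or $H_G$, set
$$F_y=\log\int e^{H(y+u)-H(y)}\,\nu_y(du).$$
By (B), the Euclidean Lipschitz constant of $H$ on the ball $\|z\|^2\le C_1N$ has mean $O(\sqrt N)$. By (C), the variables $H(y)$ and $F_y-\E F_y$ are sub-Gaussian on the scale $\sqrt N$. Therefore
$$\E\log\int e^Hd\nu=\max_y\E F_y+o(N).$$

It remains to compare the two values of $\E F_y$. Let $w_i=|y_i|$ on the support of $y$, and $w_i=h$ elsewhere. Then
$$\sum_iw_i^3\le CN^{1+a/2}+Nh^3\le CN^{3/2-6\gamma}.$$
The coefficient of the coupling $e$ in $H(y+u)-H(y)$ vanishes if all indices of $e$ lie in the support of $y$. Otherwise it is at most $CN^{-(p-1)/2}w^e$ in modulus. The third derivative of $F_y$ in this coupling is bounded by a constant times the cube of that quantity. Replace the couplings one at a time. Their first two moments agree, so the total error is at most
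$$C\sum_pN^{-3(p-1)/2}\,Nh^3\Big(\sum_iw_i^3\Big)^{p-1}\le CN^{1-3\gamma}.\qedhere$$
\end{proof}

\begin{proposition}\label{bounded}
For the couplings $X$ and any $a\in(0,1]$, we have $\E A_N^{sf}(\rho)\to A^{sf}(\rho)$, uniformly over the admissible partitions. The convergence also holds almost surely.
\end{proposition}

\begin{proof}
Let $\sigma$ be uniform on the single sphere $\|z\|^2=\rho N$. Let $\phi(z)$ be obtained by rescaling each block to $\|z_b\|^2=\rho n_b$. Under $\sigma$, the vector $\phi(z)$ has law $\sigma_\rho$ and is independent of the block norms. Moreover,
$$\int\|\phi(z)-z\|^2d\sigma\le\sum_b\frac{\operatorname{Var}_\sigma\|z_b\|^2}{\rho n_b}\le2\rho\kappa K .$$
So the set $\Omega=\{\|\phi(z)-z\|^2\le N/\sqrt n\}$, which depends only on the block norms, has $\sigma(\Omega)\to1$. By (B), $\E\sup_\Omega|H\circ\phi-H|=o(N)$ for $H=H_X$ and for $H=H_G$. The identity
$$\sigma(\Omega)\int e^{H_X}d\sigma_\rho=\int_\Omega e^{H_X\circ\phi}d\sigma$$
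and (A) give $\limsup\E A_N^{sf}(\rho)\le A^{sf}(\rho)$.

For the reverse bound let $\Omega'=\Omega\cap\{\|\phi(z)\|_\infty\le\log N\}$. Again $\sigma(\Omega')\to1$. The law of $H_G$ is rotation invariant, so the mean Gibbs weight of $\Omega'$ on the single sphere is $\sigma(\Omega')$. Hence, with probability tending to one,
$$\int_{\|z\|_\infty\le\log N}e^{H_G}d\sigma_\rho\ge\int_{\Omega'}e^{H_G\circ\phi}d\sigma\ge e^{-o(N)}\int e^{H_G}d\sigma .$$
By (A) and (C), the expected logarithm of the left side is at least $NA^{sf}(\rho)-o(N)$. Lemma \ref{lind}, used with exponent $1/2$, transfers this bound to $X$. Almost sure convergence follows from (C).
\end{proof}

\subsection{Spherical Shells and Equivalence of Ensembles}

As in \cite{GT}, we decompose the Gaussian model radially. Polar coordinates in each block give the exact formula
\begin{equation}\label{polar}
e^{NA_N^g(\lambda)}=\int e^{NA_N^{sf}(\rr)}\prod_b\omega_{n_b}\,e^{-n_bI_\lambda(r_b)}\,\frac{dr_b}{r_b},\qquad \omega_k=\frac{(k/2e)^{k/2}}{\Gamma(k/2)}\asymp\sqrt k .
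\end{equation}

\begin{lemma}\label{shell}
Suppose $\tn J\le C_0$. The following hold uniformly in such $J$.
\begin{enumerate}
\item[(a)] Uniformly for $r_b$ in a compact subset of $(0,\infty)$,
$$A_N^g(\lambda)\ge A_N^{sf}(\rr)-\sum_b\frac{n_b}NI_\lambda(r_b)-o(1).$$
\item[(b)] The supremum in $\Delta_N(\lambda)$ is attained in a compact interval of $(0,\infty)$ independent of $N$. On this interval $A_N^{sf}$ is Lipschitz, uniformly in $N$.
\item[(c)] For one block, $\Delta_N(\lambda)=o(1)$.
\end{enumerate}
The same is true if the term $\xi/2$ in the Gaussian weight and in $I_\lambda$ is replaced by any positive multiple of $\xi$.
\end{lemma}

\begin{proof}
For (a), restrict each radial variable in \eqref{polar} to $[r_b,r_b+1/N]$. The Lipschitz bound after \eqref{Hbound} shows that $A_N^{sf}$ varies by $O(1/N)$ there. The restriction costs a factor $e^{-O(K\log N)}=e^{-o(N)}$.

For (b), \eqref{Hbound} gives $|A_N^{sf}(\rho)|\le C(\rho+\rho^{P/2})$. On the other hand, $I_\lambda$ diverges at $0$ and grows like $\rho^P$ at infinity. The Lipschitz property follows as in (a).

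For (c), put $f=A_N^{sf}-I_\lambda$. The integral in \eqref{polar} is at most $\omega_Ne^{(N-1)\sup f}\int e^{f(\rho)}d\rho/\rho$. By the bounds just given, the last integral and $\sup f$ are bounded. Together with (a) and (b), this proves (c).
\end{proof}

From now on we use the following truncation. For large $L$, let $X_e^\circ=J_e$ if $|J_e|\le L$, and let $X_e^\circ$ equal the constant $\E[J_e\mid|J_e|>L]$ otherwise. This variable is bounded and centred, and its variance $v_p^2$ tends to $1$ as $L\to\infty$. Put
$$X_e=X^\circ_e/v_p,\qquad Y=J-X .$$
Then $X$ is bounded and satisfies {\bf H}. The array $Y$ has the same tail constants $\ell_p$ as $J$, and its variances tend to zero as $L\to\infty$.

\begin{proof}[Proof of {\rm(i)}]
Let $\eta>0$. By Proposition \ref{tail} we can choose $L$ so that $\tn Y\le\eta$ for large $N$. This holds with probability tending to one, and almost surely in the cases stated. By (B), $\tn J$ is then bounded too. Now \eqref{Hbound} and Proposition \ref{bounded} give $A_N^{sf}(\rho)\to A^{sf}(\rho)$, since $\eta$ is arbitrary. By Lemma \ref{shell}(b), the supremum in $\Delta_N(\lambda)$ converges to $A^g(\lambda)$. By Lemma \ref{shell}(a), $A_N^g(\lambda)\ge A^g(\lambda)-o(1)$.

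For the upper bound, \eqref{Hbound} gives $H_J\le H_X+C\eta N(1+\Xi)$, and convexity gives $\Xi(z)\ge\xi(\|z\|^2/N)$. So for small $\eta$, $A_N^g(\lambda)$ is at most $C\eta$ plus the pressure of the one-block Gaussian model with couplings $X$ and with $(\frac12-C\eta)\xi$ in place of $\xi/2$. By (B), Lemma \ref{shell} and Proposition \ref{bounded}, that pressure converges almost surely to
$$\max_{\rho>0}\big(A^{sf}(\rho)-I_\lambda(\rho)+C\eta\,\xi(\rho)\big).$$
The maximiser stays in a compact interval as $\eta\to0$. This proves \eqref{dual}, and hence $\Delta_N\to0$.

Finally, \eqref{CS} writes $A^{sf}(\rho)-\xi(\rho)/2$ as an infimum of concave functions of $\rho$. Thus $A^{sf}-I_0$ is strictly concave, because $-I_0$ contains $\frac12\log\rho$. Since $I_\lambda(\rho)=I_0(\rho)-\lambda\rho/2$, the maximiser in \eqref{dual} is unique. Choosing $-\lambda'/2$ to be a supergradient of $A^{sf}-I_0$ at $\rho$ gives \eqref{inv}.
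\end{proof}

\subsection{At and Beyond the Threshold}

Let $a<1$. Fix $p$ and $c_0$ with $\ell_p>c_0>0$, write $\alpha=\alpha_p$, and let $M\ge1$. Since $t_{N+1}/t_N\to1$, there is a subsequence along which
$$q:=\mu_p(|x|>Mt_N)\ge c_0(2M)^{-\alpha}K/N^p .$$
We work along it. For a small constant $c_1$ put
$$\delta=\min\{c_1c_0M^{-\alpha},\ 1/(4p\kappa)\},\qquad m=\lfloor\delta K\rfloor .$$

Go through $E_p$ in a fixed order. \emph{Inspect} a tuple if its indices lie in $p$ distinct unused blocks. If then $|J_e|>Mt_N$, \emph{select} it and declare these blocks used. Stop after $m$ selections.

The used blocks contain at most $p\kappa nm\le N/4$ indices. So if fewer than $m$ tuples are selected, at least $cN^p$ have been inspected. Inspections are independent trials with success probability $q$, and $cN^pq\ge2\delta K\to\infty$ if $c_1$ is small. Hence $m$ tuples are selected with probability tending to one. We call their indices \emph{special}. Choose a sign $\varsigma_i$ for each special index so that $J_e\prod_{i\in e}\varsigma_i>0$ for every selected $e$.

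In the rest of this section, $c$ and $C$ do not depend on $M$, $c_0$, $L$ or $\e$. The constants in $O(\cdot)$ may depend on them.

\begin{proof}[Proof of {\rm(ii)}]
Let $\nu$ be either $\sigma_\rho$ or the average of $\sigma_\rr$ over independent uniform $r_b\in[\rho,\rho+1/N]$. In the second case \eqref{polar} gives
$$A_N^g(\lambda)\ge\frac1N\log\int e^{H_J}d\nu-I_\lambda(\rho)-o(1),$$
and we may take for $\rho$ the maximiser in \eqref{dual}. It therefore suffices to bound $\int e^{H_J}d\nu$ from below.

For a union $U$ of blocks, let $z_U$ be $z$ with the other coordinates set to zero, and let $Z_U=\int e^{H_{X^\circ}(z_U)}d\nu$. Given $\eta>0$, we can choose $L$ so that, with probability tending to one,
\begin{equation}\label{ZU}
\log Z_U\ge NA^{sf}(\rho)-C(N-|U|)-\eta N\qquad\text{for all }U\text{ with }|U|\ge N/2 .
\end{equation}
To see this, note that $Z_U$ is a model on $|U|$ spins with bounded couplings and coefficients $\beta_pv_p(|U|/N)^{(p-1)/2}$. By (B), its mean pressure is Lipschitz in these coefficients and in the radii. Formula \eqref{CS} is Lipschitz in the squared coefficients, with a constant depending only on $\rho$ and $P$. So Proposition \ref{bounded} gives \eqref{ZU} in expectation, uniformly in $U$. By (C), we may then take a union bound over the at most $2^{\kappa K}=e^{o(N)}$ sets $U$.

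Now let $U$ be the union of the unused blocks, so that $N-|U|\le Cnm$. In each used block $b$, with special index $i$, impose $\varsigma_iz_i\ge\|z_b\|/2$. Together these conditions have $\nu$-probability at least $e^{-Cnm}$. Under them, by \eqref{scale}, each selected tuple contributes at least $cMn$ to $H_J$. Let $\langle\cdot\rangle$ be the product of the Gibbs measure of $Z_U$ and the conditioned measure on the used blocks. Jensen's inequality gives
\begin{equation}\label{jensen}
\log\int e^{H_J}d\nu\ge\log Z_U+(cM-C)nm+\mathcal R,
\end{equation}
where
$$\mathcal R=\sum_{p'\in\mathcal P}\frac{\beta_{p'}}{N^{(p'-1)/2}}\sum_{e\in E_{p'}\text{ not selected}}\sqrt{c_e}\,\langle z^e\rangle\big(J_e-X_e^\circ\one\{e\subset U\}\big).$$

Condition on the outcomes of the inspections and on the selected couplings. For $e\subset U$, condition also on $\one\{|J_e|>L\}$ and $J_e\one\{|J_e|\le L\}$. This determines $\langle\cdot\rangle$. The variables $J_e-X_e^\circ\one\{e\subset U\}$ in $\mathcal R$ are then independent, with variances $O(1)$. Their means vanish for uninspected tuples. For inspected tuples the means are $O(\sqrt q)$, by Cauchy--Schwarz, since an event of probability $q\to0$ has been excluded.

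We have $\sum_ec_e\langle z^e\rangle^2\le\langle\|z\|^{2p'}\rangle\le CN^{p'}$. If $\mathcal I$ is the number of inspections, another use of Cauchy--Schwarz yields
$$\E\mathcal R^2=O\big(N(1+q\,\E\mathcal I)\big).$$
But $q\,\E\mathcal I$ is the expected number of selections, which is at most $m=o(N)$. So $\mathcal R=o(N)$ in probability.

Take $M$ with $cM>C$. Since $nm\ge\delta N/2$ for large $N$, \eqref{ZU} and \eqref{jensen} give, with probability tending to one,
$$\frac1N\log\int e^{H_J}d\nu\ge A^{sf}(\rho)+(cM-C)\frac\delta2-2\eta .$$
Choosing $\eta$ small proves the first assertion. If $\ell_p=\infty$, then $c_0$ is arbitrary and we can take $\delta=1/(4p\kappa)$ for every $M$. The excess is then as large as we wish.
\end{proof}

The duality fails because the Gaussian model can enlarge just those blocks that carry a selected coupling.

\begin{proof}[Proof of {\rm(iii)}]
By Proposition \ref{tail}, there is a constant $C_0$ such that almost surely $\tn J\le C_0$ for large $N$. Then $|H_J|\le CN+N\Xi/4$ by \eqref{Hbound}. With Lemma \ref{shell}(a), this shows that both pressures are bounded.

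Fix $\rho$ in the interval of Lemma \ref{shell}(b); all constants will be uniform in this choice. Let $r_b=\rho+1$ on the used blocks and $r_b=\rho$ on the others. We show that for every $\eta>0$, with probability tending to one,
\begin{equation}\label{gain}
A_N^{sf}(\rr)\ge A_N^{sf}(\rho)+(cM-C)\frac{nm}N-3\eta .
\end{equation}
Lemma \ref{shell}(a) then gives, for $M$ large,
$$A_N^g(\lambda)\ge A_N^{sf}(\rho)-I_\lambda(\rho)+(cM-C)\frac\delta2-4\eta .$$
Applying this on a fine finite net of values of $\rho$, and using Lemma \ref{shell}(b), proves (iii).

\emph{Reduction to a Gaussian bulk.} By Proposition \ref{tail}, we can make $\tn{Y-Y^\e}$ as small as we wish by choosing $L$ large and $\e<1/2$ small. Call the nonzero entries of $Y^\e$ \emph{spikes}. A tuple of order $p'$ is a spike with probability $O(K/N^{p'})$. Since $X_e$ is constant on $\{|J_e|>L\}$, for large $N$ the selection is determined by $Y^\e$. Every selected tuple is then a spike with $|Y_e|\ge Mt_N/2$ and with the sign of $J_e$.

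There is an array $X'$ with the law of $X$, independent of $Y^\e$, such that $\Prob(X'_e\ne X_e)=O(K/N^{p'})$ for $e\in E_{p'}$. Indeed, given $Y_e^\e=0$, the law of $X_e$ is within this total variation distance of its unconditional law. We use a maximal coupling in that case, and resample $X_e$ otherwise. By Cauchy--Schwarz,
$$\E\tn{X-X'}^2\le CN^{-1}\sum_e\E(X_e-X_e')^2=O(K/N)\to0 .$$
Write $J=X'+Y^\e+(X-X')+(Y-Y^\e)$. Conditionally on $Y^\e$, apply Lemma \ref{lind} and (C) to the measure $e^{H_{Y^\e}}\sigma_\rr$. With $G$ independent of $Y^\e$, we obtain with probability tending to one
\begin{equation}\label{F}
|NA_N^{sf}(\rr)-F(\rr)|\le\eta N,\qquad F(\rr)=\E_G\log\int e^{H_G+H_{Y^\e}}d\sigma_\rr .
\end{equation}
The same holds with $\rho$ in place of $\rr$.

\emph{Removing the cross terms.} In each used block take the special index and its cyclic successor within the block. Let $y_b\in\R^2$ be these two coordinates. Write $z=y+u$, where $y$ collects all the $y_b$ and $u$ collects the remaining coordinates. Then
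$$H_G(z)+H_{Y^\e}(z)=H_0(u)+V(y)+H_\times(z)+R(z).$$
Here $H_0(u)=H_G(u)+H_{Y^\e}(u)$ and $H_\times(z)=H_G(z)-H_G(u)$. The term $V$ collects the selected spikes, and $R$ collects the other spikes that involve a coordinate of $y$.

A spike $e$ in $R$ contains an index of another spike, or the successor of such an index. For fixed $e$, the existence of such another spike has probability $O(1/n)$ and is independent of $Y_e$. By \eqref{scale}, $e$ contributes at most $Cn|Y_e|/t_N$ on the supports of $\sigma_\rho$ and $\sigma_\rr$. For each order, $\E\sum_e|Y_e^\e|/t_N=O(K)$. Hence $\E\sup|R|=O(K)=o(N)$ on these supports.

The Gaussian field $H_\times$ is independent of $H_0$, and its variance is
$$N\xi(\|z\|^2/N)-N\xi(\|u\|^2/N)\le C\|y\|^2\le Cnm .$$
Apply Jensen's inequality to the average over $H_\times$ for an upper bound, and to the Gibbs average for a lower bound. Up to errors that are $o(N)$ in probability,
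\begin{equation}\label{cross}
F(\rho)\le\E_G\log\int e^{H_0+V}d\sigma_\rho+Cnm,\qquad F(\rr)\ge\E_G\log\int e^{H_0+V}d\sigma_\rr .
\end{equation}

\emph{Comparison of the radii.} On a sphere in $\R^k$, any $k-2$ coordinates are uniformly distributed in the ball of the same radius. The direction of the remaining two coordinates is uniform and independent of them. Hence the law of $u$ under $\sigma_\rr$ dominates its law under $\sigma_\rho$ multiplied by
$$\prod_{b\text{ used}}\Big(\frac\rho{\rho+1}\Big)^{(n_b-2)/2}\ge e^{-Cnm}.$$

Fix $u$ in the support of the latter law. Under $\sigma_\rho$, the length of $y_b$ is a number $x_b\le C\sqrt n$ determined by $u$. Under $\sigma_\rr$, that length is $\sqrt{x_b^2+n_b}\ge x_b+2c\sqrt n$. So on an arc of directions of fixed positive length, the special coordinate under $\sigma_\rr$ satisfies $\varsigma_iz_i\ge x_b+c\sqrt n$. All used blocks lie on these arcs with probability at least $e^{-Cm}$.

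For the $p$ blocks of one selected tuple,
$$\prod_b(x_b+c\sqrt n)-\prod_bx_b\ge c^pn^{p/2}.$$
By \eqref{scale}, on the arcs $V$ therefore exceeds by at least $cMnm$ every value that it takes under $\sigma_\rho$ with the same $u$. Since $H_0$ depends only on $u$,
$$\int e^{H_0+V}d\sigma_\rr\ge e^{(cM-C)nm}\int e^{H_0+V}d\sigma_\rho .$$
Together with \eqref{F} and \eqref{cross}, this proves \eqref{gain}.
\end{proof}

\section{Conclusions and Outlooks}\label{concl}

For $a<1$, the two pressures are bounded in probability and asymptotically dual exactly when $\ell=0$. Adding constraints thus lowers the number of moments that the disorder needs, continuously from $2p$ towards $2$. It also makes the equivalence of ensembles more fragile at the threshold, where it fails although it survives for one sphere.

The comparison with Gaussian couplings does not require spheres or a homogeneous interaction.

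\begin{corollary}
Assume {\bf H}, $a<1$ and $\ell=0$. In \eqref{H}, replace $\sqrt{c_e}$ by arbitrary deterministic weights of modulus at most $\sqrt{c_e}$. Let $\nu_N$ be any probability measures supported in $\{\|z\|^2\le CN,\ \|z\|_\infty^2\le CN^a\}$. Then almost surely
$$\frac1N\log\int e^{H_J}d\nu_N-\frac1N\E\log\int e^{H_G}d\nu_N\to0 .$$
\end{corollary}

\begin{proof}
The proofs of Proposition \ref{tail} and Lemma \ref{lind} use only the upper bound on the weights. The norm $|\cdot|_*$ is bounded on the support of $\nu_N$. So Proposition \ref{tail} and \eqref{Hbound} replace $J$ by $X$ with an arbitrarily small error. Lemma \ref{lind} and (C) then replace $X$ by $G$.
\end{proof}

This covers multi-species spherical models with blocks of size about $N^a$ and any bounded variance profile, convex or not. By part (ii) of the Theorem, the tail condition cannot be weakened in this generality.

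Two questions remain open. We have not computed the limiting pressures when $a<1$ and $t^{\alpha_p}\mu_p(|x|>t)$ has a positive finite limit. We have also not treated blocks that grow more slowly than every power of $N$, for which the logarithmic losses in Proposition \ref{tail} would have to be removed.

\begin{thebibliography}{99}
\bibitem{BY} Z. D. Bai, Y. Q. Yin, \emph{Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix}, Ann. Probab. \textbf{16}, 1729 (1988).
\bibitem{BGGT} A. Barra, G. Genovese, F. Guerra, D. Tantari, \emph{About a solvable mean field model of a Gaussian spin glass}, J. Phys. A \textbf{47}, 155002 (2014).
\bibitem{BS} E. Bates, Y. Sohn, \emph{Free energy in multi-species mixed $p$-spin spherical models}, arXiv:2109.14790.
\bibitem{BDG} G. Ben Arous, A. Dembo, A. Guionnet, \emph{Aging of spherical spin glasses}, Probab. Theory Related Fields \textbf{120}, 1 (2001).
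\bibitem{BK} T. H. Berlin, M. Kac, \emph{The spherical model of a ferromagnet}, Phys. Rev. \textbf{86}, 821 (1952).
\bibitem{Bo} M. T. Boedihardjo, \emph{Injective norm of random tensors with independent entries}, arXiv:2412.21193.
\bibitem{CH} P. Carmona, Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42}, 215 (2006).
\bibitem{Cha} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.
\bibitem{HBC} H.-B. Chen, \emph{On the self-overlap in vector spin glasses}, arXiv:2311.09880.
\bibitem{CM} H.-B. Chen, J.-C. Mourrat, \emph{Free energy of non-convex multi-species spherical spin glasses}, arXiv:2609.32710.
\bibitem{WKC} W.-K. Chen, \emph{The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models}, Electron. J. Probab. \textbf{18}, no. 94 (2013).
\bibitem{CS} A. Crisanti, H.-J. Sommers, \emph{The spherical $p$-spin interaction spin glass model: the statics}, Z. Phys. B \textbf{87}, 341 (1992).
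\bibitem{GT} G. Genovese, D. Tantari, \emph{Legendre duality of spherical and Gaussian spin glasses}, arXiv:1409.0062.
\bibitem{GT2} G. Genovese, D. Tantari, \emph{Legendre equivalences of spherical Boltzmann machines}, arXiv:1910.14559.
\bibitem{Kim} T. Kim, \emph{A sharp universality dichotomy for the free energy of spherical spin glasses}, arXiv:2601.08599.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society (2001).
\bibitem{LY} J. O. Lee, J. Yin, \emph{A necessary and sufficient condition for edge universality of Wigner matrices}, Duke Math. J. \textbf{163}, 117 (2014).
\bibitem{SS} M. Sawhney, M. Sellke, \emph{Free energy universality of spherical spin glasses}, arXiv:2408.13701.
\bibitem{Tal} M. Talagrand, \emph{Free energy of the spherical mean field model}, Probab. Theory Related Fields \textbf{134}, 339 (2006).
\end{thebibliography}
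\end{document}
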